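\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\del}{\partial}
\newcommand{\I}{\mathcal I}
\newcommand{\ip}[2]{\big(#1\,\big|\,#2\big)}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Relevant perturbations and non-integrability of coupled minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local integrals of motion, in the sense of Zamolodchikov, of $N\geq 3$ copies of a unitary minimal model coupled along the edges of a connected graph by a relevant product of primary fields. Up to scale the momentum is the only one. The result holds at all spins and at every central charge of the unitary series. It covers coupled three-state Potts models, with their full $W_3$ symmetry, and stacks of magnetically coupled Ising layers. It is a case of a theorem on tensor products of arbitrary unitary vertex operator algebras.

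The main tool is a sum rule, obtained from the residue theorem. It shows that a chiral field which remains holomorphic to first order under a Hermitian relevant perturbation, of weight other than $\frac12$, has regular operator product with the perturbing field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

Zamolodchikov \cite{Zam} observed that the search for conserved charges in a perturbed conformal field theory begins with a problem of linear algebra. Let $V$ be the chiral algebra of the theory, and let $\del=L_{-1}$. Let the holomorphic part of the perturbing field be a primary vector $\Phi$ in a $V$-module $M$. To first order in the coupling, the $\bar z$-derivative of a field $v\in V$ is given by the map
\begin{equation*}
Q_\Phi : V\longrightarrow M,\qquad Q_\Phi v=\res_y\Phi(y)v .
\end{equation*}
One calls $\oint v(z)\,dz$ a \emph{local integral of motion} if $Q_\Phi v\in\del M$; see also \cite{FF,MW}. Its \emph{spin} is one less than the weight of $v$. The stress tensor $T$ always gives an integral of spin one, the momentum. Integrals of higher spin are the signature of integrability.

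We are concerned with \emph{coupled} models, whose formal action is
\begin{equation}\label{action}
S=\sum_{i=1}^N S_i+\lambda\sum_{\{i,j\}\in E} g_{ij}\int \phi_i\phi_j\,d^2z,\qquad g_{ij}\in\mathbb R\setminus\{0\}.
\end{equation}
Here the $S_i$ describe $N$ copies of a minimal model, $\phi$ is a spinless primary field, and $E$ is the edge set of a graph on $\{1,\dots,N\}$. For $N=2$ and $\phi=\phi_{1,2}$ or $\phi_{2,1}$ the model is integrable, by work of Vaysburd \cite{Vay}. LeClair, Ludwig and Mussardo \cite{LLM} placed this example in a family of integrable couplings governed by affine Dynkin diagrams.

Much less is known for $N\geq3$. The principal example is that of three-state Potts models coupled through their energy operators. It arises from the replica treatment of bond disorder, and Dotsenko, Jacobsen, Lewis and Picco \cite{DJLP} found that it flows to a non-trivial fixed point. That fixed point is still unsolved and is a leading candidate for a compact unitary irrational theory \cite{AB1,KPV}. A basic question is whether the flow, like its two-copy counterpart, carries integrals of motion of higher spin. We show that it does not (Corollaries \ref{cor: pairs} and \ref{cor: Potts}).

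\begin{thm*}
Let $N\geq3$ and let the graph in \eqref{action} be connected. Suppose that either
\begin{enumerate}[(a)]
\item each copy is a given unitary Virasoro minimal model, and $\phi$ is any primary field other than the identity for which $\phi_i\phi_j$ is relevant; or
\item each copy is the three-state Potts model, with chiral algebra $W_3$, and $\phi$ is the energy operator.
\end{enumerate}
Then every local integral of motion is a multiple of $\oint T(z)\,dz$.
\end{thm*}

No bound is placed on the spin, and no invariance under permutations of the copies is assumed. The general statement is Theorem \ref{thm: main}. It allows arbitrary unitary chiral algebras, and couplings which involve any number of them. Its main hypothesis is that any two copies are separated by some coupling. This hypothesis fails for the integrable models of \cite{Vay,LLM}, as it must.

\bigskip

Let us describe the argument. Suppose that one of the couplings involves only the copies in a set $e$. Modulo total derivatives, the part of a conserved density which mixes these copies with the others can be written as $\sum_\alpha u_\alpha\otimes w_\alpha$, where the $w_\alpha$ are linearly independent quasi-primary fields of the other copies. Conservation then forces $Q_\Phi u_\alpha$ to vanish exactly, and not merely modulo $\del$. So one needs to know the kernel of $Q_\Phi$. In a minimal model this is awkward to compute directly, because $V$ and $M$ are quotients by null vectors. We determine it by a positivity argument (Theorem \ref{thm: kernel}).

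\begin{thm*}
Let $V$ be a unitary vertex operator algebra and $\Phi$ a real quasi-primary vector of weight $h$ in a unitary module. Suppose that $0<h<\frac32$ and $h\neq\frac12,1$. Then $Q_\Phi v=0$ if and only if the operator product of $v$ with $\Phi$ is regular.
\end{thm*}

In other words, if the simple pole of $\Phi(y)v$ vanishes then so do all the other poles. The statement is false at $h=\frac12$ and at $h=1$ (Example \ref{exmp: exceptions}). To prove it we insert two copies of $\Phi$, at movable points, into the two-point function of $v$. After removal of an explicit power of their distance, this correlator is a symmetric rational function of the two points. The residue theorem then yields a sum rule which is quadratic in the polar coefficients of $\Phi(y)v$. When the simple pole is absent, the sum rule says that a definite Hermitian form vanishes.

\bigskip

The counting argument of \cite{Zam} and the Toda construction of \cite{LLM} give sufficient conditions for integrability and cannot exclude it. The closest negative results known to us are the following. Fonseca \cite{Fon} treated the Ising model perturbed by both energy and spin, using its free fermion description. Antunes and Behan \cite{AB1,AB2} considered $N>4$ minimal models with a four-body coupling, in the limit where the central charge of each copy tends to $1$. They checked by computer that the extra chiral currents are broken, up to spin $10$ for permutation singlets and below spin $10$ for the other representations. For spin chains, absence of local charges of every range has been proved by Shiraishi \cite{Shi}, Chiba \cite{Chi} and others, by analysing the supports of lattice operators. We know of no earlier result which covers all spins for any of the models in the first theorem.

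Several ingredients of the proof are familiar. Removing a fractional power from a product of two fields is the device behind the generalized commutation relations of $Z$-algebras and parafermions \cite{LW,ZF}. For the derivation of local identities from the residue theorem for a global correlator see \cite{FB}, and see \cite{VY} for a treatment in a fixed coordinate in which, as here, a distinguished point of the sphere contributes its own residue. Lemma \ref{lem: derivative} is a two-dimensional instance of the principle, going back to \cite{CM} and developed for conformal theories in \cite{MZ}, that only free fields transform by pure derivatives under a higher-spin charge.

Our results concern local charges which descend from the ultraviolet theory. They do not address non-local charges, or currents which might emerge only at an infrared fixed point.

\bigskip

Conventions and the definition of integrals of motion are in \S\ref{sec: uvoa}. The sum rule and the description of $\ker Q_\Phi$ occupy \S\ref{sec: sumrule}. Couplings between tensor factors are defined in \S\ref{sec: couplings}, and the results on integrals of motion follow in \S\ref{sec: main}. Two computations are deferred to \S\ref{sec: proofs}.

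\section{Unitary vertex operator algebras and integrals of motion}\label{sec: uvoa}

We use the standard formalism of \cite{FHL}, and the notion of unitarity of \cite{DL,CKLW}.

\subsection{Unitary vertex operator algebras and modules}\label{sec: conventions}
Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra with vacuum $\vac$ and conformal vector $\omega\neq0$. We assume throughout that $V_0=\C\vac$. For $a\in V_d$, acting on any module, we write
\begin{equation*}
Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}=\sum_{n\in\Z}a_nz^{-n-d}.
\end{equation*}
A homogeneous vector is \emph{quasi-primary} if it is killed by $L_1$.

The algebra $V$ is \emph{unitary} if it carries a scalar product $(\cdot|\cdot)$ with $\|\vac\|=1$, and an antilinear involutive automorphism $\theta$, such that
\begin{equation}\label{adjoint}
(a_n)^*=(-1)^d(\theta a)_{-n}\qquad\text{for all quasi-primary } a\in V_d .
\end{equation}
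Scalar products are antilinear in the first argument, and formal variables are treated as real. A \emph{unitary module} is an ordinary module $M=\bigoplus_{h\geq0}M_h$, with finite-dimensional weight spaces, equipped with a scalar product for which \eqref{adjoint} holds. In particular $L_n^*=L_{-n}$.

A \emph{conjugation} of $M$ is an antiunitary involution, again written $\theta$, with $\theta Y(a,z)=Y(\theta a,z)\theta$. The direct sum of a unitary module and its complex conjugate has a conjugation. We therefore assume from now on that every unitary module comes with one, and we call its fixed vectors \emph{real}. The bilinear form $\langle m,m'\rangle:=(\theta m|m')$ is symmetric, non-degenerate and invariant:
\begin{equation}\label{transpose}
\langle m,a_nm'\rangle=(-1)^d\langle a_{-n}m,m'\rangle\qquad\text{for all quasi-primary } a\in V_d .
\end{equation}

Let $X$ be $V$ or a unitary module. Then $X$ is an orthogonal sum of irreducible lowest weight modules over the copy of $\mathfrak{sl}_2$ spanned by $L_0,L_{\pm1}$. Hence
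\begin{equation}\label{sl2}
X=X^0\oplus\big(\C[L_{-1}]\otimes X^+\big),
\end{equation}
where $X^0=\ker L_0$ is killed by $\mathfrak{sl}_2$, and $X^+$ is spanned by the quasi-primary vectors of positive weight. In particular $\del=L_{-1}$ is injective on vectors of positive weight, and every homogeneous vector is quasi-primary modulo $\del X$.

\subsection{Perturbations and integrals of motion}\label{sec: IM}
Let $M$ be a unitary module. Each $\Phi\in M$ defines a field from $V$ to $M$ by
\begin{equation}\label{field}
\Phi(y)v=\sum_{n\in\Z}\Phi_{(n)}v\;y^{-n-1}:=e^{y\del}\,Y(v,-y)\Phi\in M((y)).
\end{equation}
This is an intertwining operator \cite[\S5]{FHL}. Thus $(\del\Phi)(y)=\del_y\Phi(y)$ and
\begin{equation}\label{commutator}
[a_{(n)},\Phi(y)]=\sum_{j\geq0}\binom nj y^{n-j}\,(a_{(j)}\Phi)(y).
\end{equation}
If $\Phi$ is quasi-primary of weight $h$, it follows that
\begin{gather}
[L_{-1},\Phi(y)]=\del_y\Phi(y),\qquad [L_1,\Phi(y)]=(y^2\del_y+2hy)\Phi(y),\label{covariance}\\
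e^{tL_1}\Phi(y)e^{-tL_1}=(1-ty)^{-2h}\,\Phi\Big(\frac y{1-ty}\Big).\label{mobius}
\end{gather}
The same formulas hold for $Y(a,y)$, with $d$ in place of $h$, when $a\in V_d$ is quasi-primary.

Put $Q_\Phi:=\Phi_{(0)}$. This map commutes with $\del$, and by \eqref{field}
\begin{equation}\label{Qmod}
Q_\Phi v\equiv-v_{(0)}\Phi\pmod{\del M}.
\end{equation}

By a \emph{perturbation of weight $h$} we mean a non-zero $\theta$-stable subspace $P\subset M_h$, where $0<h<1$. Its elements are primary, because $M$ has no vectors of negative weight. A vector $v\in V$ is \emph{conserved} by $P$ if
\begin{equation}\label{conserved}
Q_\Phi v\in\del M\qquad\text{for all }\Phi\in P .
\end{equation}
Given a family $\mathcal P$ of perturbations, in possibly different modules, the space of \emph{local integrals of motion of spin $s\geq0$} is
\begin{equation*}
\I_s(\mathcal P):=\{v\in V_{s+1}: v\text{ is conserved by every }P\in\mathcal P\}\big/\del V_s .
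\end{equation*}
By \eqref{Qmod}, the class of $\omega$ always belongs to $\I_1(\mathcal P)$.

\begin{rem}\label{rem: physics}
This is the condition of \cite{Zam}. Indeed, write the perturbing field of the full theory as $\sum_\alpha\Phi_\alpha\otimes\tilde\Phi_\alpha$, with linearly independent antiholomorphic primaries $\tilde\Phi_\alpha$. To first order in the coupling $\lambda$, the field $\bar\del v$ is proportional to $\sum_\alpha Q_{\Phi_\alpha}v\otimes\tilde\Phi_\alpha$. This is a total derivative precisely when every $Q_{\Phi_\alpha}v$ is. Relevance corresponds to $h<1$, and Hermiticity to stability of the span of the $\Phi_\alpha$ under $\theta$. In \eqref{action}, different edges have linearly independent antiholomorphic parts, so each edge imposes its own condition.

Condition \eqref{conserved} is necessary for $\oint v$ to extend to a conserved charge as a power series in $\lambda$. Higher orders can only add obstructions, so they play no role in a proof of non-existence.
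\end{rem}

\subsection{The spectator algebra}\label{sec: spectator}
The fields which have regular operator product with a perturbation $P$ form its \emph{spectator algebra},
\begin{equation*}
W(P):=\{v\in V: v_{(n)}\Phi=0\text{ for all }n\geq0\text{ and }\Phi\in P\}.
\end{equation*}
By \eqref{field} they are killed by every $Q_\Phi$, $\Phi\in P$, and so they are conserved.

\begin{lem}\label{lem: spectator}$ $
\begin{enumerate}[(a)]
\item $W(P)$ is a graded vertex subalgebra of $V$, stable under $\theta$ and $L_1$.
\item If $v\in V_{s+1}$, $s\geq0$, is quasi-primary and $v_{(0)}\Phi=0$ for all $\Phi\in P$, then $v\in W(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $W(P)$ is clearly graded and $\theta$-stable. If $v\in W(P)$ then $Y(v,z)$ commutes with every $\Phi(y)$, by \eqref{commutator}. The converse follows on applying the commutator to $\vac$ and setting $y=0$. The modes of a product $v_{(n)}v'$ are sums of products of modes of $v$ and $v'$, so $W(P)$ is a subalgebra. For $v\in V_d$ and $\Phi\in P$, the commutator formula and $L_1\Phi=0$ give
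\begin{equation*}
L_1v_{(n)}\Phi=(L_1v)_{(n)}\Phi+(2d-n-2)\,v_{(n+1)}\Phi .
\end{equation*}
This proves stability under $L_1$. In the situation of (b), it shows inductively that $v_{(n)}\Phi=0$ for $0\leq n\leq2s$. For $n>s$ the vector $v_{(n)}\Phi$ has weight $h+s-n<0$, so it vanishes too.
\end{proof}

We shall use the following result of Carpi, Kawahigashi, Longo and Weiner.

\begin{prop}[{\cite[\S5.4]{CKLW}}]\label{prop: CKLW}
Let $W\subset V$ be a graded vertex subalgebra stable under $\theta$ and $L_1$, and let $\omega'$ be the orthogonal projection of $\omega$ onto $W$. Then $\theta\omega'=\omega'$, the modes $L'_n:=\omega'_{(n+1)}$ satisfy the Virasoro relations, and $L_n'=L_n$ on $W$ for $n=0,\pm1$. \qed
\end{prop}

Taking $W=W(P)$, we define $U(P):=\ker L_0'\subset V$. This is the coset of $W(P)$ in $V$.

\section{Bilocal correlators and a sum rule}\label{sec: sumrule}

In this section $\Phi$ is a real quasi-primary vector of weight $h>0$ in a unitary module $M$. We normalize it so that $\|\Phi\|=1$.

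\subsection{Rationality and symmetry}
For $u',u\in V$ define
\begin{equation*}
A_{u',u}(y',y):=\ip{\Phi(y')u'}{\Phi(y)u}\in\C[[y',y]][y'^{-1},y^{-1}].
\end{equation*}
Distinct weight spaces are orthogonal, so the coefficient of each power of $y$ is a Laurent polynomial in $y'$. One should think of $A_{u',u}$ as a correlator with $u$ at the origin, $u'$ at infinity, and copies of $\Phi$ at $y$ and at $x=1/y'$.

\begin{prop}\label{prop: bilocal}
There is a Laurent polynomial $B_{u',u}\in\C[x^{\pm1},y^{\pm1}]$ such that
\begin{equation}\label{AB}
A_{u',u}(y',y)=(1-yy')^{-2h}\,B_{u',u}(1/y',y).
\end{equation}
It satisfies $B_{u',u}(x,y)=B_{u',u}(y,x)$ and $B_{u',u}(x,x)=(u'|u)$.
\end{prop}
\begin{proof}
See \S\ref{proof: bilocal}.
\end{proof}

\subsection{The sum rule}
Write $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$. The expression $\Phi(-1)u$ below denotes the value of $\Phi(y)u$ at $y=-1$. It lies in the product of the weight spaces of $M$, so it can be paired with any vector of $M$.

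\begin{prop}[Sum rule]\label{prop: sumrule}
Let $v\in V$. Put $u:=e^{L_1}v$, and $\xi_n:=e^{L_1}\Phi_{(n)}v$ for $n\geq0$. Then
\begin{equation}\label{sumrule}
\sum_{j,n\geq0}\frac{(1-2h)_{j+n}}{j!\,n!}\,(\xi_j|\xi_n)=-\ip{\Phi(-1)u}{\xi_0}.
\end{equation}
\end{prop}
\begin{proof}
Only finitely many $\xi_n$ are non-zero, so the sum is finite. Call it $\Sigma$. Let $\zeta=y/(1+y)$ and $\zeta'=y'/(1+y')$. By \eqref{mobius} we have $e^{L_1}\Phi(\zeta)v=(1+y)^{2h}\Phi(y)u$. Since $d\zeta=(1+y)^{-2}dy$, it follows that
\begin{equation}\label{xi}
\xi_n=\res_y\,\zeta^n(1+y)^{2h-2}\,\Phi(y)u .
\end{equation}
Next,
\begin{equation*}
\sum_{j,n\geq0}\frac{(1-2h)_{j+n}}{j!\,n!}\,\zeta'^{\,j}\zeta^n=(1-\zeta-\zeta')^{2h-1}=\left(\frac{1-yy'}{(1+y)(1+y')}\right)^{2h-1}.
\end{equation*}
Combine these two formulas with \eqref{AB}, writing $B=B_{u,u}$. All the fractional powers cancel, and we find
\begin{equation*}
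\Sigma=\res_{y'}\res_y\frac{B(1/y',y)}{(1-yy')(1+y)(1+y')} .
\end{equation*}

Now introduce the rational function and the integrals
\begin{equation*}
F(x,y):=\frac{B(x,y)}{(x-y)(1+x)(1+y)},\qquad
J(r,r'):=\frac1{(2\pi i)^2}\oint_{|x|=r}\oint_{|y|=r'}F(x,y)\,dy\,dx,
\end{equation*}
with both circles oriented anticlockwise. The substitution $x=1/y'$ shows that $\Sigma=J(2,\frac14)$.

We claim that $J(\frac12,\frac14)=0$. Shrinking the $x$-circle from radius $\frac12$ to radius $\frac18$ crosses only the pole at $x=y$. The residue there is $(u|u)(1+y)^{-2}$, whose integral over $|y|=\frac14$ vanishes. So $J(\frac12,\frac14)=J(\frac18,\frac14)$. On the other hand $F$ is antisymmetric, and $J(r,r')$ is constant on the region $0<r'<r<1$. So $J(\frac18,\frac14)=-J(\frac14,\frac18)=-J(\frac12,\frac14)$, which proves the claim.

Therefore $\Sigma=J(2,\frac14)-J(\frac12,\frac14)$ is the contribution of the pole at $x=-1$:
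\begin{equation*}
\Sigma=-\res_y\frac{B(-1,y)}{(1+y)^2}=-\res_y\,(1+y)^{2h-2}A_{u,u}(-1,y)=-\ip{\Phi(-1)u}{\xi_0}.
\end{equation*}
Here we used \eqref{AB} at $y'=-1$, and then \eqref{xi} with $n=0$.
\end{proof}

\begin{exmp}
Take $v=u=\omega$. Then $\Phi(y)\omega=h\Phi y^{-2}+(h-1)\del\Phi\,y^{-1}+\cdots$. So $\xi_0=(h-1)(\del\Phi+2h\Phi)$ and $\xi_1=h\Phi$. Using $\|\del\Phi\|^2=2h$, one finds that both sides of \eqref{sumrule} equal $2h(1-h)$.
\end{exmp}

\subsection{The kernel of $Q_\Phi$}

\begin{thm}\label{thm: kernel}
Suppose that $0<h<\frac32$ and $h\neq\frac12,1$. For $v\in V$, we have $Q_\Phi v=0$ if and only if $v_{(n)}\Phi=0$ for all $n\geq0$.
\end{thm}
\begin{proof}
By \eqref{field}, $\Phi(y)v$ is regular at $y=0$ if and only if $Y(v,y)\Phi$ is. This gives the `if' part. Conversely, suppose that $Q_\Phi v=0$. Then $\xi_0=0$, so the right hand side of \eqref{sumrule} vanishes and only the terms with $j,n\geq1$ remain on the left. For such $j$ and $n$,
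\begin{equation*}
(1-2h)_{j+n}=\frac{(1-2h)(2-2h)}{\Gamma(3-2h)}\int_0^\infty t^{j+n-2h}e^{-t}\,dt .
\end{equation*}
The integral converges because $h<\frac32$, and the prefactor is non-zero because $h\neq\frac12,1$. The sum rule therefore reads
\begin{equation*}
\int_0^\infty\Big\|\sum_{n\geq1}\frac{t^n}{n!}\,\xi_n\Big\|^2\,t^{-2h}e^{-t}\,dt=0 .
\end{equation*}
Hence every $\xi_n$ is zero. Since $e^{L_1}$ is invertible on $M$, the series $\Phi(y)v$ is regular.
\end{proof}

A perturbation is spanned by its real vectors, so we obtain the following.

\begin{cor}\label{cor: kernel}
If $P$ is a perturbation of weight $h\neq\frac12$, then $\bigcap_{\Phi\in P}\ker Q_\Phi=W(P)$. \qed
\end{cor}

\begin{exmp}[The excluded weights]\label{exmp: exceptions}
If $h=1$ then $Q_\Phi\omega=0$, although $\omega_{(1)}\Phi=\Phi$. For $h=\frac12$, let $V$ and $M$ be the even and odd parts of the Fock space of a free Majorana fermion $\psi$, and let $\Phi=\psi_{-1/2}\vac$. Then $Q_\Phi=\psi_{1/2}$ kills $v=\psi_{-5/2}\psi_{-3/2}\vac$, although $\Phi_{(1)}v=\psi_{3/2}v\neq0$.
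\end{exmp}

\section{Tensor products and couplings}\label{sec: couplings}

Let $N\geq2$, and let $V=V^1\otimes\dots\otimes V^N$ be a tensor product of unitary vertex operator algebras with conformal vectors $\omega^1,\dots,\omega^N$. For $e\subset\{1,\dots,N\}$, write $e^c$ for its complement and $V^e=\bigotimes_{i\in e}V^i$ for the corresponding subalgebra of $V$.

Suppose that $e$ is non-empty. For each $i\in e$ choose a unitary $V^i$-module $M^i$ and a weight $h_i>0$, subject to $h:=\sum_{i\in e}h_i<1$. A \emph{coupling} with \emph{support} $e$ is a non-zero $\theta$-stable subspace
\begin{equation*}
P\subset\bigotimes_{i\in e}M^i_{h_i}
\end{equation*}
which is spanned by pure tensors. By tensoring with the vacuum of $V^{e^c}$, we regard $P$ as a perturbation of weight $h$ in the $V$-module $M=\bigotimes_{i\in e}M^i\otimes V^{e^c}$.

\begin{exmp}\label{exmp: couplings}
A product of Hermitian primary fields gives the coupling $P=\C\bigotimes_{i\in e}\phi_i$, with each $\phi_i$ real. The terms of \eqref{action} are of this kind. For a complex field $\sigma$, the interaction $\sigma_i\sigma_j^\dagger+\sigma_i^\dagger\sigma_j$ gives the coupling spanned by $\sigma\otimes\theta\sigma$ and $\theta\sigma\otimes\sigma$.
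\end{exmp}

The spectator algebra of a coupling contains $V^{e^c}$. We call the coupling \emph{full} if $W(P)=V^{e^c}$. In the cases of most interest this is automatic. Call the algebra $V^i$ \emph{elementary} if
\begin{equation*}
V^i_1=0\qquad\text{and}\qquad V^i_2=\C\omega^i .
\end{equation*}
Unitary Virasoro vertex operator algebras are elementary. So are their unitary extensions by primary fields of weight at least $3$.

\begin{lem}\label{lem: full}
If every $V^i$ is elementary, then every coupling is full.
\end{lem}
\begin{proof}
Apply Proposition \ref{prop: CKLW} to $W(P)$. The space $V_2$ has basis $\omega^1,\dots,\omega^N$, so $\omega'=\sum_it_i\omega^i$ for some scalars $t_i$. The relation $L_0'\omega'=2\omega'$ gives $t_i\in\{0,1\}$. Since $L_0'$ kills $P$, we have $\sum_{i\in e}t_ih_i=0$, and so $t_i=0$ for $i\in e$. Now $W(P)$ is killed by $L_0-L_0'=\sum_i(1-t_i)\,\omega^i_{(1)}$, which is a sum of non-negative operators. Hence it is killed by $\omega^i_{(1)}$ for each $i\in e$. This says that $W(P)\subset V^{e^c}$.
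\end{proof}

Let $\mathcal P$ be a family of couplings, several of which may have the same support. We say that $\mathcal P$ is
\begin{enumerate}[(i)]
\item \emph{connected} if the hypergraph on $\{1,\dots,N\}$ formed by the supports is connected;
\item \emph{separating} if, for all $i\neq j$, there is a coupling in $\mathcal P$ of weight $h\neq\frac12$ whose support contains exactly one of $i$ and $j$.
\end{enumerate}

\section{Main results}\label{sec: main}

\subsection{Splitting of integrals of motion}
The first result holds for any unitary vertex operator algebra $V$. It says that a conserved density cannot mix the spectator algebra with its coset.

\begin{thm}\label{thm: splitting}
Let $P$ be a perturbation of weight $h\neq\frac12$. If $v\in V$ is conserved by $P$, then
\begin{equation*}
v\in U(P)+W(P)+\del V .
\end{equation*}
\end{thm}
\begin{proof}
Let $\omega'$ and $L_n'$ be as in Proposition \ref{prop: CKLW}, for $W=W(P)$, and let $X$ be $V$ or $M$. The vector $\omega'$ is real and quasi-primary, so $(L_n')^*=L'_{-n}$ on $X$. The operator $L_0'$ preserves the finite-dimensional weight spaces, and $L_1'$ is locally nilpotent. We therefore have the analog of \eqref{sl2} for the primed copy of $\mathfrak{sl}_2$:
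\begin{equation*}
X=X^0\oplus\big(\C[L'_{-1}]\otimes X^+\big).
\end{equation*}
In this proof $X^0=\ker L_0'$, and $X^+$ is spanned by the $L_0'$-eigenvectors of positive eigenvalue which are killed by $L_1'$.

Put $\del'':=\del-L_{-1}'=(\omega-\omega')_{(0)}$. This operator kills $\omega'$, so it commutes with every $L_n'$, and it preserves $X^0$ and $X^+$. Thus $\del=L'_{-1}+\del''$ preserves both summands of $X$. On the second it acts as a monic polynomial of degree one in $L_{-1}'$. Division with remainder gives
\begin{equation}\label{division}
X=X^0\oplus X^+\oplus\del\big(\C[L'_{-1}]\otimes X^+\big).
\end{equation}
In particular, if $x^0\in X^0$ and $x^+\in X^+$ satisfy $x^0+x^+\in\del X$, then $x^+=0$.

By \eqref{division} we may write $v\equiv v^0+v^+$ modulo $\del V$, with $v^0\in V^0=U(P)$ and $v^+\in V^+$. Let $\Phi\in P$. Because $\omega'\in W(P)$, the map $Q_\Phi$ commutes with every $L_n'$, by \eqref{commutator}. So $Q_\Phi v^0\in M^0$ and $Q_\Phi v^+\in M^+$. Their sum lies in $\del M$, whence $Q_\Phi v^+=0$. Corollary \ref{cor: kernel} now gives $v^+\in W(P)$.
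\end{proof}

\subsection{Absence of higher integrals of motion}
We need one more fact about a single unitary vertex operator algebra $V$.

\begin{lem}\label{lem: derivative}
Let $\phi\neq0$ be a vector of weight $0<h<\frac12$ in a unitary $V$-module. Let $v\in V_{s+1}$ with $s\geq2$, and suppose that
\begin{equation*}
v_{(0)}\phi=a\,\del^s\phi\qquad\text{and}\qquad v_{(0)}\theta\phi=a'\,\del^s\theta\phi
\end{equation*}
for some $a,a'\in\C$. Then $a=0$.
\end{lem}
\begin{proof}
See \S\ref{proof: derivative}.
\end{proof}

We return to the tensor product $V=V^1\otimes\dots\otimes V^N$ of \S\ref{sec: couplings}.

\begin{thm}\label{thm: main}
Let $\mathcal P$ be a connected and separating family of couplings.
\begin{enumerate}[(a)]
\item If every coupling in $\mathcal P$ is full, then $\I_s(\mathcal P)=0$ for all $s\geq2$.
\item If every $V^i$ is elementary, then $\bigoplus_{s\geq0}\I_s(\mathcal P)$ is one-dimensional, spanned by the class of $\omega$.
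\end{enumerate}
\end{thm}
\begin{proof}
In both cases the couplings are full, by Lemma \ref{lem: full}. Let $s\geq1$, and let $v\in V_{s+1}$ be conserved by every $P\in\mathcal P$.

\medskip\noindent\emph{Step 1: reduction to a sum over the factors.}
There is a decomposition into $\del$-stable subspaces
\begin{equation*}
V=\bigoplus_{S\subset\{1,\dots,N\}}V[S],\qquad V[S]:=\bigotimes_{i\in S}V^i_{>0}\subset V^S .
\end{equation*}
Suppose that $S$ contains two distinct indices. Choose a coupling $P$ of weight other than $\frac12$ whose support $e$ contains exactly one of them. Since $P$ is full, we have $W(P)=V^{e^c}$, $\omega'=\sum_{i\notin e}\omega^i$ and $U(P)=V^e$. So Theorem \ref{thm: splitting} gives $v\in V^e+V^{e^c}+\del V$. The set $S$ is contained in neither $e$ nor $e^c$. Hence the component of $v$ in $V[S]$ is a total derivative. After changing $v$ by an element of $\del V_s$, we may therefore assume that
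\begin{equation*}
v=v^1+\dots+v^N,\qquad v^i\in V^i_{s+1}\ \text{quasi-primary}.
\end{equation*}

\medskip\noindent\emph{Step 2: the action on a coupling.}
Let $P\in\mathcal P$ have support $e$ with $|e|\geq2$, and let $\Phi=\bigotimes_{i\in e}\phi_i$ be a non-zero pure tensor in $P$. By \eqref{Qmod} we have $v_{(0)}\Phi\in\del M$. The summands $v^i$ with $i\notin e$ contribute nothing to $v_{(0)}\Phi$. Moreover $\bigotimes_{i\in e}M^i\otimes\vac$ is a direct summand of $M$ as a $\C[\del]$-module. Hence
\begin{equation}\label{step2}
\sum_{i\in e}v^i_{(0)}\Phi\in\del\Big(\bigotimes_{i\in e}M^i\Big).
\end{equation}
Write $\del_i$ for the translation operator of $M^i$. Let $R^i$ be the orthogonal complement in $M^i$ of the $\mathfrak{sl}_2$-submodule $\C[\del_i]\phi_i$. Then $R^i$ is $\del_i$-stable, and by comparing weights we have
\begin{equation*}
v^i_{(0)}\phi_i=a_i\,\del_i^s\phi_i+\rho_i,\qquad a_i\in\C,\quad\rho_i\in R^i .
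\end{equation*}
The splittings $M^i=\C[\del_i]\phi_i\oplus R^i$ decompose $\bigotimes_{i\in e}M^i$ into $\del$-stable summands, and \eqref{step2} holds in each of them separately. Identify $\C[\del_j]\phi_j$ with a polynomial ring $\C[p_j]$.

Consider the summand $R^i\otimes\C[p_j:j\in e,\,j\neq i]$. There $\del$ acts as $\del_i+\sum_{j\neq i}p_j$, which raises the degree of every non-zero polynomial by one. The component of \eqref{step2} in this summand is the constant polynomial $\rho_i$. So $\rho_i=0$.

In the summand $\C[p_i:i\in e]$, condition \eqref{step2} says that $\sum_ia_ip_i^s$ is divisible by $\sum_ip_i$. Evaluate at $p_i=1$ and $p_j=-1$, with the other variables zero. Altogether we have shown that
\begin{equation}\label{ai}
v^i_{(0)}\phi_i=a_i\,\del_i^s\phi_i\qquad\text{and}\qquad a_i+(-1)^sa_j=0\qquad\text{for all distinct }i,j\in e .
\end{equation}
The same argument applies to $\theta\Phi=\bigotimes_{i\in e}\theta\phi_i\in P$. So $v^i_{(0)}\theta\phi_i$ is a multiple of $\del_i^s\theta\phi_i$.

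\medskip\noindent\emph{Step 3: conclusion.}
Let $s\geq2$. Since $|e|\geq2$ and $\sum_{i\in e}h_i<1$, some $i\in e$ has $h_i<\frac12$. For this $i$, Lemma \ref{lem: derivative} gives $a_i=0$. Then \eqref{ai} gives $v^j_{(0)}\Phi=0$ for every $j\in e$. Pure tensors span $P$, so Lemma \ref{lem: spectator}(b) shows that $v^j\in W(P)=V^{e^c}$. As $v^j\in V^j_{s+1}$ and $j\in e$, this forces $v^j=0$. By connectedness, every index lies in some support of size at least two. So $v=0$, which proves (a).

For (b) it remains to consider $s=0$ and $s=1$. We have $\I_0(\mathcal P)=0$ because $V_1=0$. If $s=1$ then $v=\sum_ia_i\omega^i$, and these coefficients are the numbers $a_i$ of \eqref{ai}. They are constant on each support. By connectedness, $v$ is a multiple of $\omega$.
\end{proof}

\subsection{Coupled minimal models and Potts models}
For $m\geq3$, the unitary minimal model $\mathcal M_m$ has central charge and primary weights
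\begin{equation*}
c_m=1-\frac6{m(m+1)},\qquad h_{r,r'}=\frac{\big((m+1)r-mr'\big)^2-1}{4m(m+1)},\qquad1\leq r<m,\quad1\leq r'\leq m .
\end{equation*}
The vertex operator algebra $L(c_m,0)$ and its modules $L(c_m,h_{r,r'})$ are unitary \cite{DL}. Each of these modules has a conjugation which commutes with the $L_n$ and fixes the primary vector $\phi_{r,r'}$.

\begin{cor}\label{cor: pairs}
Let $N\geq3$ copies of $\mathcal M_m$ be coupled by $\phi_{r,r'}\otimes\phi_{r,r'}$ along the edges of a connected graph, where $0<h_{r,r'}<\frac12$. Then the momentum spans the space of local integrals of motion.
\end{cor}
\begin{proof}
The couplings have weight $2h_{r,r'}$. If this were $\frac12$, then $m^2+m+1$ would be a perfect square, but it lies strictly between $m^2$ and $(m+1)^2$. Given $i\neq j$, some edge joins $\{i,j\}$ to its complement, because the graph is connected and $N\geq3$. That edge contains exactly one of $i$ and $j$. So the family is separating, and Theorem \ref{thm: main}(b) applies.
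\end{proof}

For $m=3$ and $h_{1,2}=\frac1{16}$, this covers any stack of three or more critical Ising layers coupled through their spins.

The chiral algebra of the three-state Potts model is $W_3=L(\frac45,0)\oplus L(\frac45,3)$, which is elementary. It has six irreducible modules, of lowest weights $0,\frac25,\frac23,\frac23,\frac1{15},\frac1{15}$ \cite{KMY}. The algebra and these modules are unitary, since they are realized in the $\Z_3$-parafermion coset of $\widehat{\mathfrak{sl}}_2$ at level $3$ \cite{ZF}. The energy operator $\varepsilon$ spans the lowest weight space of the only one of weight $\frac25$. That module is therefore isomorphic to its complex conjugate, and has a conjugation fixing $\varepsilon$. The spin fields $\sigma$ and $\sigma^\dagger$ have weight $\frac1{15}$.

\begin{cor}\label{cor: Potts}
Let $N\geq3$ three-state Potts models be coupled along the edges of a connected graph. Let each edge carry the interaction $\varepsilon_i\varepsilon_j$, or the interaction $\sigma_i\sigma_j^\dagger+\sigma_i^\dagger\sigma_j$, or both. Then the momentum spans the space of local integrals of motion with densities in $W_3^{\otimes N}$.
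\end{cor}
\begin{proof}
These are couplings as in Example \ref{exmp: couplings}, of weights $\frac45$ and $\frac2{15}$. The family is separating by the argument just given.
\end{proof}

Finally, the models of Antunes and Behan \cite{AB1} are the perturbations of $N$ copies of $\mathcal M_m$ by
\begin{equation*}
g_\epsilon\sum_i\phi_{1,3}^{(i)}+g_\sigma\sum_{i<j<k<l}\phi_{1,2}^{(i)}\phi_{1,2}^{(j)}\phi_{1,2}^{(k)}\phi_{1,2}^{(l)},\qquad g_\sigma\neq0 .
\end{equation*}

\begin{cor}
Suppose that $g_\epsilon\neq0$, $N\geq4$ and $m\geq4$, or that $N\geq5$ and $m\neq5$. Then the momentum spans the space of local integrals of motion of this model.
\end{cor}
\begin{proof}
The four-body couplings make the family connected. The one-body couplings have weight $h_{1,3}=\frac{m-1}{m+1}$, which equals $\frac12$ only for $m=3$. They separate the copies in the first case. The four-body couplings have weight $4h_{1,2}=\frac{m-2}{m+1}$, which equals $\frac12$ only for $m=5$. They separate the copies in the second case.
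\end{proof}

\begin{rem}
The separation hypothesis cannot be dropped. Two copies of $\mathcal M_m$ coupled by $\phi_{1,2}^{\otimes2}$ are integrable \cite{Vay}, and so are four copies coupled by $\phi_{1,2}^{\otimes4}$ \cite{LLM}. In both cases there is a single coupling, supported on all the copies. By Theorem \ref{thm: main}, all their higher integrals are destroyed on adding any relevant perturbation of weight other than $\frac12$ to each copy. An example is a pair of coupled Ising layers in a magnetic field.
\end{rem}

\section{Proofs}\label{sec: proofs}

\subsection{Proof of Proposition \ref{prop: bilocal}}\label{proof: bilocal}
Put $\tau:=1-yy'$. Equation \eqref{AB} defines $B_{u',u}$ as a formal series. We must show that it is a Laurent polynomial with the two stated properties.

Suppose first that $u$ and $u'$ are quasi-primary, of weights $d$ and $d'$. Let $k:=d+d'$. By \eqref{field},
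\begin{equation*}
A_{u',u}=\ip{Y(u',-y')\Phi}{e^{y'L_1}e^{yL_{-1}}Y(u,-y)\Phi}.
\end{equation*}
In $U(\mathfrak{sl}_2)[[y,y']]$ we have the Gauss decomposition
\begin{equation*}
e^{y'L_1}e^{yL_{-1}}=e^{yL_{-1}/\tau}\,\tau^{-2L_0}\,e^{y'L_1/\tau},
\end{equation*}
as can be checked with $2\times2$ matrices. Using \eqref{mobius} for $Y(u,\cdot)$, together with $L_1\Phi=0$, we get
\begin{equation*}
\tau^{-L_0}e^{y'L_1/\tau}\,Y(u,-y)\Phi=\tau^{2d}\,\tau^{-L_0}\,Y(u,-y\tau)\Phi=\tau^{d-h}\,Y(u,-y)\Phi .
\end{equation*}
The same holds with $(u,d,y)$ and $(u',d',y')$ interchanged. Therefore
\begin{equation*}
A_{u',u}=\tau^{k-2h}\,\ip{Y(u',-y')\Phi}{Y(u,-y)\Phi}.
\end{equation*}
Let $a:=(-1)^{d'}\theta u'$. This vector is quasi-primary, and $(u'_n)^*=a_{-n}$ by \eqref{adjoint}. Define
\begin{equation*}
g(t):=\sum_{n\in\Z}(\Phi|a_{-n}u_n\Phi)\,t^{-n}\in\C((t)),\qquad p(t):=(1-t)^kg(t).
\end{equation*}
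Expanding the last expression for $A_{u',u}$ in modes gives
\begin{equation}\label{Bp}
B_{u',u}(x,y)=(-1)^k\,x^{d'}y^{-d}\,p(y/x).
\end{equation}

Since $\Phi$ is real, $(\Phi|\cdot)=\langle\Phi,\cdot\rangle$. So \eqref{transpose} gives $(\Phi|u_na_{-n}\Phi)=(-1)^k(\Phi|a_nu_{-n}\Phi)$. Consequently
\begin{equation*}
x^{d'}y^d\,\ip{\Phi}{Y(a,x)Y(u,y)\Phi}=g(y/x),\qquad x^{d'}y^d\,\ip{\Phi}{Y(u,y)Y(a,x)\Phi}=(-1)^kg(x/y).
\end{equation*}
We have $a_{(j)}u=0$ for $j\geq k$, for reasons of weight. By locality, the two series therefore agree after multiplication by $(1-y/x)^k$. That is,
\begin{equation*}
p(t)=t^k\,p(1/t).
\end{equation*}
The left hand side lies in $\C((t))$ and the right hand side in $\C((t^{-1}))$. So $p$ is a Laurent polynomial. Substituting this identity into \eqref{Bp} shows that $B_{u',u}$ is symmetric.

To find $p(1)$, note that the matrix elements of $(x-y)^kY(a,x)Y(u,y)$ restrict on $x=y$ to those of $Y(a_{(k-1)}u,y)$. The vector $a_{(k-1)}u=a_du$ lies in $V_0=\C\vac$. Hence
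\begin{equation*}
p(1)=(\vac|a_du)=(u'_{-d}\vac\,|\,u).
\end{equation*}
If $d=d'$, this is $(u'|u)$, and $k$ is even. If $d\neq d'$, then $u'_{-d}\vac$ lies in $\del V$, which is orthogonal to $u$, so $p(1)=0=(u'|u)$. In both cases \eqref{Bp} gives $B_{u',u}(x,x)=(u'|u)$.

For general homogeneous $u$ and $u'$ we use induction on the sum of their weights. Every homogeneous vector is the sum of a quasi-primary vector and a derivative. So it is enough to treat pairs of the form $(u',\del u)$ and $(\del u',u)$. From \eqref{covariance} and $L_{-1}^*=L_1$ we obtain
\begin{align*}
A_{u',\del u}&=A_{L_1u',u}+\big(y'^2\del_{y'}+2hy'-\del_y\big)A_{u',u},\\
A_{\del u',u}&=A_{u',L_1u}+\big(y^2\del_y+2hy-\del_{y'}\big)A_{u',u}.
\end{align*}
Both differential operators annihilate $\tau^{-2h}$. With $x=1/y'$, it follows that
\begin{align*}
B_{u',\del u}&=B_{L_1u',u}-(\del_x+\del_y)B_{u',u},\\
B_{\del u',u}&=B_{u',L_1u}+(x^2\del_x+y^2\del_y)B_{u',u}.
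\end{align*}
By induction the right hand sides are symmetric Laurent polynomials. The two vector fields are tangent to the diagonal, on which $B_{u',u}$ is constant. So the values on the diagonal are $(L_1u'|u)=(u'|\del u)$ and $(u'|L_1u)=(\del u'|u)$ respectively. \qed

\subsection{Proof of Lemma \ref{lem: derivative}}\label{proof: derivative}
Let $M$ be the module containing $\phi$. The forms $\langle\cdot,\cdot\rangle$ identify $V$ and $M$ with their contragredients. The adjoint of the intertwining operator \eqref{field} is then an intertwining operator $\mathcal Y(\cdot,z)$ from $M\otimes M$ to $V$; see \cite[\S5.5]{FHL} and \cite[\S7]{HL}. For a quasi-primary vector $\chi$ of weight $h$, it is given by
\begin{equation*}
\langle\mathcal Y(\chi,z)m,u\rangle=e^{i\pi h}z^{-2h}\,\langle m,\chi(1/z)u\rangle,\qquad m\in M,\quad u\in V .
\end{equation*}
Consider the operator product
\begin{equation*}
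b(z):=e^{-i\pi h}\,\mathcal Y(\theta\phi,z)\phi=\sum_{n\geq0}b_n\,z^{n-2h},\qquad b_n\in V_n .
\end{equation*}
By \eqref{field} and $L_1\phi=0$, we have $\langle b_n,u\rangle=(-1)^n\langle\phi,u_{(n-1)}\theta\phi\rangle$ for $u\in V_n$. In particular $\langle b_0,\vac\rangle=\|\phi\|^2$ and $\langle b_2,\omega\rangle=h\|\phi\|^2$. So $b_0$ and $b_2$ are non-zero. Let $k\in\{1,2\}$ be the least positive integer with $b_k\neq0$.

For any $w\in V$, the commutator formula for intertwining operators gives
\begin{equation*}
w_{(0)}\,\mathcal Y(m,z)m'=\mathcal Y(w_{(0)}m,z)m'+\mathcal Y(m,z)\,w_{(0)}m' .
\end{equation*}
We also have $\mathcal Y(\del m,z)=\del_z\mathcal Y(m,z)$. Taking $w=\omega$, we find $\mathcal Y(m,z)\del m'=(\del-\del_z)\mathcal Y(m,z)m'$. Taking $w=v$, we then find
\begin{equation*}
v_{(0)}b(z)=\big(a'\,\del_z^s+a\,(\del-\del_z)^s\big)\,b(z).
\end{equation*}
The operator $v_{(0)}$ raises weights by $s$. So the component of this equation in $V_0$ reads
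\begin{equation*}
0=\big(a'+(-1)^sa\big)\,b_0\,\del_z^sz^{-2h}.
\end{equation*}
Hence $a'=-(-1)^sa$, and the equation becomes
\begin{equation*}
v_{(0)}b(z)=a\sum_{j=1}^s\binom sj\,\del^j(-\del_z)^{s-j}\,b(z).
\end{equation*}

Now take the component in $V_{k+1}$. Every $b_n$ with $n<k$ is a multiple of $\vac$, and is therefore killed by both $v_{(0)}$ and $\del$. Since $k+1-s<k$, the left hand side contributes nothing. On the right hand side only the term $j=1$ survives. We are left with
\begin{equation*}
0=a\,s\,(\del b_k)\,(-\del_z)^{s-1}z^{k-2h}.
\end{equation*}
Here $\del b_k\neq0$, because $b_k$ is non-zero of positive weight. The last factor is non-zero because $2h\notin\Z$. Thus $a=0$. \qed

\end{document}
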